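\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Theorem}
\newtheorem{infcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\RobAlg}{\textsf{RobAlg}}

\title{Tight Approximation Algorithms for Robust Submodular\\ Maximization under Matroid Constraints}
\author{Claude}
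\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em robust submodular maximization}, we choose a feasible set, an adversary removes $\tau$ of its elements, and we receive the value of what remains under a monotone submodular function. Constant-factor approximations are known for a cardinality constraint when $\tau$ is small compared to the budget. For unrestricted $\tau$, and for matroid constraints, the best factor known in terms of $\tau$ has been $O(\tau)$, and a constant factor had not been ruled out.

We show that the best factor achievable in polynomial time in the value-oracle model is $\Theta\bigl(\sqrt{\tau/\log\tau}\bigr)$. The algorithm works for {\em every} matroid, and the lower bound holds already for a cardinality constraint. We also reduce the problem to the adversary's own minimization problem, losing a factor of $O(\log^2\tau)$; this gives an $O(\tau^{1/4+\ve})$-approximation for coverage functions. Finally, we obtain constant factors for every matroid in two settings: $O(1/\ve)$ if the optimum has to withstand $(1+\ve)\tau$ removals, and the optimal factor $\frac{e}{e-1}+\ve$ if $\tau$ is fixed.

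Our approach builds on a method of Linhares and Swamy for distributionally robust optimization. We Lagrangify the adversary's budget, and we run the ellipsoid method with cuts derived from the adversary's response to a {\em rounded} solution. The new ingredient is a compression argument that converts such a response into an inequality violated by the fractional point.
\end{abstract}

\section{Introduction}

Many selection problems ask us to maximize a monotone submodular function $f:2^N\to\mathbb R_+$ over the independent sets of a matroid $\M=(N,\I)$. A standard example is sensor placement, where $f$ measures the information gathered and $\M$ limits the number of sensors in each region. A solution of high value can be fragile, since most of its value may rest on a few elements. Krause et al.~\cite{KMGG} therefore proposed to evaluate a solution after the worst possible failure of $\tau$ elements. This leads to the problem
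\begin{equation}
\max_{S\in\I}\ \val(S),\qquad\text{where}\quad \val(S):=\min_{Z\sse S:\,|Z|\le\tau}f(S\sm Z). \tag{RSM}\label{rsm}
\end{equation}

The objective $\val$ is not submodular, and evaluating it is itself a hard minimization problem. Orlin, Schulz and Udwani~\cite{OSU} and Bogunovic et al.~\cite{BMSC} obtained constant factors when $\M$ is a cardinality constraint $|S|\le k$ and $\tau$ is small compared to $k$. Outside this setting, the known guarantees either grow linearly in $\tau$ or need further assumptions on $f$ (see Section~\ref{relwork}). To our knowledge, the strongest known lower bound is the factor $\frac e{e-1}$ inherited from the case $\tau=0$. So the approximability of \eqref{rsm} was open between a constant and $O(\tau)$.

\subsection{Our contributions}

We determine the approximability of \eqref{rsm} as a function of $\tau$, up to a constant factor. Our results for general $\tau$ all come from one framework, which reduces the problem to finding violated inequalities for a certain linear program.

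\paragraph{Formal model description.}
Let $n=|N|$ and $1\le\tau<n$. We access $f$ through a value oracle and $\M$ through an independence oracle, and we assume that $f(\emptyset)=0$. We write $\OPT_t$ for the optimal value of \eqref{rsm} when the adversary may remove $t$ elements, and $\OPT=\OPT_\tau$. An $\alpha$-approximation algorithm returns a set $S\in\I$ that satisfies $\val(S)\ge\OPT/\alpha$ with probability at least $0.9$.

\paragraph{Our results.}
Our main result is the following.

\begin{inftheorem}[Combination of Theorems~\ref{samplethm} and~\ref{hardthm}]\label{intromain}
For every matroid, \eqref{rsm} admits a polynomial-time $O\bigl(\sqrt{\tau/\log n}+\log^2(2\tau)\bigr)$-approximation. For $n\ge5\tau$, every algorithm making $\poly(n)$ value queries has approximation factor $\Omega\bigl(\sqrt{\tau/\log n}\bigr)$, even for a cardinality constraint. In particular, the optimal factor as a function of $\tau\ge 2$ is $\Theta\bigl(\sqrt{\tau/\log\tau}\bigr)$.
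\end{inftheorem}

The lower bound persists for partition matroids whose rank is much larger than $\tau$. So the constant factors of~\cite{OSU,BMSC} do not extend to matroids.

One can do better for classes of functions where the adversary's problem is easier. A {\em $\gamma$-approximate adversary} is an algorithm that takes a set $S$ with $|S|\le4\tau$ and an integer $\sg\le|S|$, and returns a set $T\sse S$ of size $\sg$ whose value $f(T)$ is within a factor $\gamma$ of the minimum.

\begin{inftheorem}[See Theorem~\ref{advthm}]\label{introadv}
A polynomial-time $\gamma$-approximate adversary yields an $O(\gamma\log^2(2\tau))$-approximation for \eqref{rsm} under every matroid.
\end{inftheorem}

\begin{infcor}\label{introcov}
For explicitly given coverage functions and every fixed $\ve>0$, \eqref{rsm} admits an $O(\tau^{1/4+\ve})$-approximation under every matroid.
\end{infcor}

Constant factors become possible if we weaken the benchmark slightly, or if $\tau$ is fixed.

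\begin{inftheorem}[Combination of Theorems~\ref{bithm} and~\ref{fixedthm}]\label{introconst}
Let $0<\ve\le1$. For every matroid, we can compute with probability at least $0.9$:
\begin{enumerate}[(a),nosep]
\item in polynomial time, a set $S\in\I$ with $\val(S)=\Omega(\ve)\cdot\OPT_{\lfloor(1+\ve)\tau\rfloor}$;
\item in polynomial time for fixed $\tau$ and $\ve$, a set $S\in\I$ with $\val(S)\ge(1-\frac1e-\ve)\OPT$.
\end{enumerate}
\end{inftheorem}

Table~\ref{results} summarizes these results. We have not optimized constants. The two bounds of Theorem~\ref{intromain} match as functions of both $\tau$ and $n$ once $\tau\ge\log n\,(\log\log n)^4$. For smaller non-constant $\tau$, we leave a gap of $O(\log^2\tau)$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
{\bf Setting} & {\bf Previous factor} & {\bf Our factor} & {\bf Lower bound}\\\hline
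General $f$ and $\tau$ & $O(\tau)$ & $O(\sqrt{\tau/\log\tau})$ & $\Omega(\sqrt{\tau/\log\tau})$\\\hline
Coverage functions & $O(\tau)$ & $O(\tau^{1/4+\ve})$ & *\\\hline
Benchmark $\OPT_{\lfloor(1+\ve)\tau\rfloor}$ & $O(\tau)$ & $O(1/\ve)$ & $\Omega(1/\ve)$\\\hline
Fixed $\tau$ & $(\tau+1)\frac e{e-1}$ & $\frac e{e-1}+\ve$ & $\frac e{e-1}$~\cite{OSU}\\\hline
\end{tabular}
\caption{Results for a general matroid. The lower bounds are for polynomially many value queries, and the one in the third row needs $\ve\ge\sqrt{(\log n)/\tau}$. We do not prove a matching bound for the entry marked *.\label{results}}
\end{table}

\paragraph{Technical takeaways.}
Linhares and Swamy~\cite{LS} study distributionally robust 2-stage optimization, where the inner adversarial problem can only be approximated, and only at integral points. We take two ideas from their work. One is to move the adversary's budget into the objective with a single multiplier. The other is to round the center of the current ellipsoid, consult the adversary on the rounded point, and derive from its answer a cut for the center. Both ideas need additional work in our setting.

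\begin{description}[leftmargin=0ex,itemsep=0.5ex]
\item[$\bullet$ The Lagrangian and its gap.]
Charging the adversary $y$ per removal gives a monotone submodular function $h_y$, which we can approximately maximize. The resulting bound on $\val$ can be very weak. We show in Section~\ref{spread} that when it is weak, the optimal solution contains a {\em spread set}: a set of $\tau+\sg$ elements on which $f$ grows linearly over all subsets of size at most $\sg$. Here $\sg$ may be far smaller than $\tau$, so we cannot afford to lose even a small constant fraction of the elements when we search for such a set.

\item[$\bullet$ From a rounded point to a cut.]
In~\cite{LS}, the rounding preserves the cost of every scenario up to a bounded factor, so a bad scenario for the rounded point is also bad for the fractional point. This fails here. The adversary returns a low-value subset $T$ of the rounded set, and $T$ may have almost no fractional mass. We instead compress $T$ to a small subset $B$, and consider all elements of $N$ that add little to $B$. There are few enough choices of $B$ to show that this larger set has large fractional mass, which yields a violated inequality (Section~\ref{ellipsoid}). To obtain the tight bound in Theorem~\ref{intromain}, we replace the adversary by direct sampling from the fractional point (Section~\ref{apps}).
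\end{description}

\subsection{Related work}\label{relwork}

Krause et al.~\cite{KMGG} introduced \eqref{rsm} for a cardinality constraint. Their algorithm exceeds the budget by a logarithmic factor and takes time exponential in $\tau$. The closest work to ours is that of Orlin, Schulz and Udwani~\cite{OSU}. For a cardinality constraint and large $k$, they obtain a $1-\frac1e-\ve$ fraction of the optimum for fixed $\tau$, and a $0.387$ fraction for $\tau\ll\sqrt k$. Bogunovic et al.~\cite{BMSC} extend the latter guarantee to $\tau=o(k/\log^3k)$. For general independence systems, including matroids, the algorithm of~\cite{OSU} loses a factor of $\tau+1$ over the non-robust problem, and its running time scales as $n^{\tau+1}$. Tzoumas, Jadbabaie and Pappas~\cite{TJP} give a polynomial-time algorithm for matroids whose guarantee depends on the curvature of $f$. Without a bound on the curvature, its factor is linear in $\min\{\tau,r-\tau\}$, where $r$ is the rank.

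A separate line of work, e.g.,~\cite{KZK,AMYZ}, computes a summary from which a solution is selected {\em after} the removals are known. The summary need not be feasible, so those results do not apply to \eqref{rsm}.

The adversary's problem is size-constrained submodular minimization. Svitkina and Fleischer~\cite{SF} showed that its bicriteria approximability in the oracle model is $\Theta(\sqrt{n/\log n})$. We borrow from them the idea of gaining a logarithmic factor from samples that succeed with inverse-polynomial probability. Our hard function is of the kind used in~\cite{SF,GHIM}. Their lower bound does not by itself apply to \eqref{rsm}, because an algorithm need not evaluate $\val$ on the set that it returns. For coverage functions, the adversary's problem is minimum $k$-union~\cite{CDM}.

Alternating between rounding and cutting goes back at least to Carr et al.~\cite{CFLP}, and Lagrangifying a removal budget is a familiar tool in interdiction~\cite{Burch}. Our counting argument follows the pattern of sample-compression bounds~\cite{LW}. For rounding, we rely on Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}, whose multi-objective algorithm was also used in~\cite{OSU}.

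\section{Problem definitions, and the tools that we use}\label{prelim}

For a set function $g$, let $g(e\mid B)=g(B\cup\{e\})-g(B)$, which is $0$ if $e\in B$. For $x\in\mathbb R^N$, let $x(A)=\sum_{e\in A}x_e$. Note that $\val$ is monotone. Running times suppress a polynomial dependence on the bit length of the values of $f$.

For $y>0$, the Lagrangian relaxation of the adversary's problem is
\[
h_y(S):=\min_{T\sse S}\bigl(f(T)+y|S\sm T|\bigr).
\]
This is the classical convolution of $f$ with a modular function~\cite{Lovasz}.

\begin{lemma}\label{lagr}
The function $h_y$ is monotone and submodular, has marginal values in $[0,y]$, satisfies $h_y\le f$, and can be evaluated in polynomial time. Moreover, $\val(S)\ge h_y(S)-y\tau$ for every set $S$.
\end{lemma}

\begin{proof}
Evaluating $h_y$ is submodular minimization~\cite{GLS}. A minimizer for $S$ is a candidate for $S\cup\{e\}$, and deleting $e$ from a minimizer for $S\cup\{e\}$ gives a candidate for $S$. This shows that $0\le h_y(e\mid S)\le y$. If $T_1,T_2$ are minimizers for $S_1,S_2$, then $T_1\cup T_2$ and $T_1\cap T_2$ are candidates for $S_1\cup S_2$ and $S_1\cap S_2$, with the same total penalty. So $h_y$ is submodular. The two inequalities follow by taking $T=S$ and $T=S\sm Z$.
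\end{proof}

We also need a rough estimate of the optimum. If the rank of $\M$ is at most $t$, then $\OPT_t=0$. Otherwise, let $v_t$ be the largest number $v$ such that $\{e:f(\{e\})\ge v\}$ has rank more than $t$. Any $t+1$ independent elements of this set retain value at least $v_t$ after $t$ removals. Conversely, every independent set has at most $t$ elements whose singleton value exceeds $v_t$, and the adversary can remove them. Hence
\begin{equation}\label{range}
v_t\le\OPT_t\le nv_t .
\end{equation}

Let $P(\M)$ be the matroid polytope. We use the following known results.
\begin{enumerate}[label=(T\arabic*),itemsep=0.25ex]
\item\label{greedy} \cite{FNW} The greedy algorithm finds an independent set with at least half of the maximum value of a nonnegative monotone submodular function.

\item\label{gls} \cite{GLS} One can separate over $P(\M)$ in polynomial time. Further, consider a procedure that, given $x\in\mathbb Q^N$, either halts the computation or returns an inequality of encoding length $\poly(n)$ violated by $x$. The ellipsoid method calls this procedure $\poly(n)$ times, and if no call halts, then the returned inequalities have no common solution.

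\item\label{swap} \cite{CVZ} Given $x\in P(\M)$, swap rounding produces in polynomial time a random set $S\in\I$ with $\Pr[e\in S]=x_e$ for all $e$, and $\Pr[A\sse S]\le\prod_{e\in A}x_e$ for all $A\sse N$. If $x(N)$ is an integer $k$, we apply it to the truncation of $\M$ to rank $k$, so that $|S|=k$.
\end{enumerate}

\section{Robust maximization with an arbitrary number of removals}\label{general}

Fix an integer $\Delta$ with $0\le\Delta\le\tau$. We compare our solution against $\OPT_{\tau+\Delta}$, which we may assume is positive. Only Theorem~\ref{introconst}(a) needs $\Delta>0$. Define the set of {\em scales}
\[
\Sc:=\Bigl\{\sg\in\{1,2,4,\dots\}:\ \tfrac{\Delta+1}2<\sg<3\tau\Bigr\}.
\]
The smallest scale is at most $\Delta+1$, and the largest is at least $3\tau/2$.

In Section~\ref{spread}, we reduce the problem to finding a spread set at some scale. In Section~\ref{ellipsoid}, we search for such a set with the ellipsoid method, given a procedure that generates cuts. Section~\ref{apps} supplies this procedure in three settings, and Section~\ref{hardness} proves the lower bound.

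\subsection{A reduction to spread sets}\label{spread}

\begin{definition}
A set $H\in\I$ is {\em $(\sg,y)$-spread} if $|H|=\tau+\sg$, and $f(T)\ge y|T|$ for every $T\sse H$ with $|T|\le\sg$.
\end{definition}

\begin{lemma}\label{structure}
Let $0<V\le\OPT_{\tau+\Delta}$ and $y_0=V/(8\tau)$. Let $\{y_\sg\}_{\sg\in\Sc}$ be positive numbers with $\sum_{\sg\in\Sc}\sg y_\sg\le V/4$. Then either some $O\in\I$ has $h_{y_0}(O)\ge V/2$, or there is a $(\sg,y_\sg)$-spread set for some $\sg\in\Sc$.
\end{lemma}

\begin{proof}
Suppose that neither holds, and let $O$ attain $\OPT_{\tau+\Delta}$. Let $W\sse O$ be a minimizer in the definition of $h_{y_0}(O)$. Then $f(W)<V/2$ and $|O\sm W|<V/(2y_0)=4\tau$.

We enlarge $W$ by going through the scales in decreasing order. We maintain that $|O\sm W|<\tau+2\sg$ when we begin scale $\sg$; this holds at the largest scale. At scale $\sg$, we repeat the following step as long as $|O\sm W|\ge\tau+\sg$. Take any $\tau+\sg$ elements of $O\sm W$. They do not form a $(\sg,y_\sg)$-spread set, so they contain a nonempty set $T$ with $|T|\le\sg$ and $f(T)<y_\sg|T|$. Add $T$ to $W$.

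Fewer than $\sg$ elements are added before the last step at this scale, so fewer than $2\sg$ are added in total. By subadditivity, $f(W)$ grows by at most $2\sg y_\sg$. Afterwards $|O\sm W|<\tau+\sg$, which is the invariant for scale $\sg/2$.

At the end we have $|O\sm W|\le\tau+\Delta$ and $f(W)<V/2+2\sum_\sg\sg y_\sg\le V$. This contradicts the choice of $O$.
\end{proof}

\subsection{Searching for spread sets via the ellipsoid method}\label{ellipsoid}

Let $K=2^{13}$. Our algorithm takes as parameters integers $a_\sg$ satisfying
\begin{equation}\label{weights}
a_\sg\ge K\ln(4e\tau/\sg)\quad\text{for all }\sg\in\Sc,\qquad\text{and we set}\quad\Gamma:=\sum_{\sg\in\Sc}a_\sg .
\end{equation}
Roughly speaking, $a_\sg$ is the factor that we lose at scale $\sg$, and $\Gamma$ is the overall approximation factor.

Fix a scale $\sg$ with $\sg\ge a_\sg$, and a number $y>0$. Define
\[
k:=\tau+\sg\le4\tau,\qquad b:=\lfloor\sg/a_\sg\rfloor\ge1,\qquad g:=h_y/y,\qquad \Pc_\sg:=\{x\in P(\M):x(N)=k\}.
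\]
Note that $\sg\ge K$ and $b\le\sg/K$. By Lemma~\ref{lagr}, $g$ is monotone and submodular, with marginal values in $[0,1]$. For $\theta>0$ and $B\sse N$, define the {\em closure}
\[
\cl_\theta(B):=\{e\in N:\ g(e\mid B)\le\theta\}.
\]
It contains $B$, and it grows with both $B$ and $\theta$. Our cuts are the inequalities
\begin{equation}
x\bigl(\cl_{1/2}(B)\bigr)\le\sg/32\qquad\text{for all }B\sse N\text{ with }g(B)\le\sg/64. \tag{C}\label{cuts}
\end{equation}

\begin{lemma}\label{valid}
The indicator vector of any $(\sg,y)$-spread set $H$ lies in $\Pc_\sg$ and satisfies \eqref{cuts}.
\end{lemma}

\begin{proof}
Membership in $\Pc_\sg$ is clear. If the inequality for $B$ is violated, choose $A\sse H\cap\cl_{1/2}(B)$ with $\sg/32<|A|\le\sg$. Every $T\sse A$ has $f(T)\ge y|T|$, so $g(A)=|A|$. By monotonicity and submodularity, $|A|=g(A)\le g(B)+|A|/2$. So $|A|\le2g(B)\le\sg/32$, a contradiction.
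\end{proof}

We next relate low-value subsets of a rounded solution to these inequalities. Call $B\sse N$ a {\em witness} for $x$ if
\[
g(B)\le b/16\qquad\text{and}\qquad x\bigl(\cl_{1/16}(B)\bigr)>\sg/16 .
\]
If $B$ is a witness for $x$, then $x$ violates the inequality \eqref{cuts} for $B$.

Given a set $T$ with $g(T)\le b/16$, we compute its {\em seed} as follows. Start with $B=\emptyset$. While some $e\in T$ has $g(e\mid B)>1/16$, add the first such element, in a fixed order, to $B$. The resulting set satisfies
\begin{equation}\label{seed}
B\sse T,\qquad g(B)\le b/16,\qquad |B|\le b,\qquad T\sse\cl_{1/16}(B).
\end{equation}
The following lemma is what lets us derive a cut for $x$ from a rounded point.

\begin{lemma}\label{transfer}
Let $x\in\Pc_\sg$, and let $S$ be obtained from $x$ by swap rounding. With probability at least $1-e^{-\sg/4}$, the following holds: for every $T\sse S$ with $|T|=\sg$ and $g(T)\le b/16$, the seed of $T$ is a witness for $x$.
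\end{lemma}

\begin{proof}
Let $j=\sg-b\ge\sg/2$. Suppose that the seed $B$ of such a set $T$ is not a witness. By \eqref{seed}, we then have $|B|\le b$ and $x(\cl_{1/16}(B))\le\sg/16$, and there is a set $J\sse\cl_{1/16}(B)\sm B$ with $|J|=j$ and $B\cup J\sse S$.

We take a union bound over all pairs $(B,J)$ with these properties. Write $x^A=\prod_{e\in A}x_e$. By \ref{swap}, we have $\Pr[B\cup J\sse S]\le x^Bx^J$. For a fixed $B$,
\[
\sum_Jx^J\le\frac{(\sg/16)^j}{j!}\le\Bigl(\frac{e\sg}{16j}\Bigr)^j\le\Bigl(\frac e8\Bigr)^j\le e^{-\sg/2}.
\]
Since $x(N)=k\ge b$, we also have
\[
\sum_{B:\,|B|\le b}x^B\le\sum_{i=0}^b\frac{k^i}{i!}\le\Bigl(\frac kb\Bigr)^b\sum_{i=0}^b\frac{b^i}{i!}\le\Bigl(\frac{ek}b\Bigr)^b .
\]
Let $a=\sg/b$. By \eqref{weights}, $a\ge a_\sg\ge K\ln(ek/\sg)\ge K$. Therefore
\[
b\ln\frac{ek}b=\frac\sg a\Bigl(\ln\frac{ek}\sg+\ln a\Bigr)\le\sg\cdot\frac{1+\ln K}K\le\frac\sg4 .
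\]
So the failure probability is at most $e^{\sg/4}\cdot e^{-\sg/2}$.
\end{proof}

A {\em cut generator} is a procedure that takes $\sg$, $y$ and a point $x\in\Pc_\sg$. It returns either an inequality \eqref{cuts} violated by $x$, or a set $S\in\I$. We call a returned set {\em $\gamma$-good} if $\val(S)\ge yb/(16\gamma)$.

\medskip\hrule\smallskip
{\small
\noindent{\bf Algorithm \RobAlg.} Require: integers $\{a_\sg\}$ satisfying \eqref{weights}, and a cut generator.

\noindent For $i=\lceil\log_2n\rceil,\dots,1,0$, set $V\gets2^iv_{\tau+\Delta}$ and do the following.
\begin{enumerate}[label=A\arabic*.,ref=A\arabic*,itemsep=0ex,topsep=0.5ex]
\item\label{a1} Let $y_0=V/(8\tau)$. Run the greedy algorithm on $h_{y_0}$ to obtain $S\in\I$. If $h_{y_0}(S)\ge V/4$, return $S$.
\item\label{a2} If $\{e:f(\{e\})\ge V/(4\Gamma)\}$ contains an independent set of size $\tau+1$, return this set.
\item\label{a3} For every $\sg\in\Sc$ with $\sg\ge a_\sg$, run the ellipsoid method with $y=y_\sg:=Va_\sg/(4\Gamma\sg)$. Treat a query point $x$ as follows. If $x\notin\Pc_\sg$, supply a violated constraint of $\Pc_\sg$. Otherwise, call the cut generator. If it returns an inequality, supply this inequality; if it returns a set, stop and return this set.
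\end{enumerate}}
\hrule\medskip

\begin{theorem}\label{framework}
Algorithm \RobAlg{} runs in polynomial time, apart from $\poly(n)$ calls to the cut generator, and returns a set $S\in\I$. Let $\gamma\ge1$. If $S$ is returned in step~\ref{a1} or~\ref{a2}, or if $S$ is $\gamma$-good, then $\val(S)\ge\OPT_{\tau+\Delta}/(256\gamma\Gamma)$.
\end{theorem}

\begin{proof}
All cuts have encoding length $\poly(n)$, so the running time follows from \ref{gls}.

We first show that an iteration with $V\le\OPT_{\tau+\Delta}$ always returns a set. The numbers $y_\sg=Va_\sg/(4\Gamma\sg)$, taken over all $\sg\in\Sc$, satisfy $\sum_\sg\sg y_\sg=V/4$, so Lemma~\ref{structure} applies. If some independent set has $h_{y_0}$-value at least $V/2$, then step~\ref{a1} succeeds by \ref{greedy}. Otherwise, there is a $(\sg,y_\sg)$-spread set $H$. If $\sg<a_\sg$, then every $e\in H$ has $f(\{e\})\ge y_\sg>V/(4\Gamma)$, so step~\ref{a2} succeeds. If $\sg\ge a_\sg$, then by Lemma~\ref{valid}, $H$ satisfies every inequality generated at scale $\sg$. By \ref{gls}, the cut generator must then return a set.

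By \eqref{range}, the algorithm therefore stops at some $V>\OPT_{\tau+\Delta}/2$. A set returned in step~\ref{a1} has $\val(S)\ge V/4-y_0\tau=V/8$ by Lemma~\ref{lagr}. A set returned in step~\ref{a2} has $\val(S)\ge V/(4\Gamma)$. In step~\ref{a3} we have $b\ge\sg/(2a_\sg)$, so a $\gamma$-good set has $\val(S)\ge V/(128\gamma\Gamma)$.
\end{proof}

\subsection{Applications: constructing cut generators}\label{apps}

To apply Theorem~\ref{framework}, we need to choose the numbers $a_\sg$ and supply a cut generator. Observe that if $|S|=\tau+\sg$, then $\val(S)$ is the minimum of $f(T)$ over the subsets $T\sse S$ of size $\sg$.

\subsubsection{Using an approximate adversary}

\begin{theorem}\label{advthm}
Given a polynomial-time $\gamma$-approximate adversary, we can compute in expected polynomial time a set $S\in\I$ with $\val(S)\ge\OPT/O(\gamma\log^2(2\tau))$.
\end{theorem}

\begin{proof}
Take $\Delta=0$ and $a_\sg=\lceil K\ln(4e\tau/\sg)\rceil$, so that $\Gamma=O(\log^2(2\tau))$. Given $x\in\Pc_\sg$, the cut generator rounds $x$ to a set $S$, and obtains from the adversary a set $T\sse S$ of size $\sg$.

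If $f(T)>yb/16$, then $\val(S)\ge f(T)/\gamma$. So $S$ is $\gamma$-good, and we return it. Otherwise $g(T)\le f(T)/y\le b/16$, and we compute the seed $B$ of $T$. If $B$ is a witness for $x$, we return the inequality \eqref{cuts} for $B$. If not, we start again with a fresh rounding. By Lemma~\ref{transfer}, each attempt ends the call with probability at least $1-e^{-\sg/4}$. The result follows from Theorem~\ref{framework}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{introcov}]
Chlamt\'a\v{c}, Dinitz and Makarychev~\cite{CDM} show that, for every fixed $\ve'>0$, given $m$ sets and an integer $\sg$, one can choose $\sg$ of the sets in polynomial time so that the size of their union is within a factor $O(m^{1/4+\ve'})$ of the minimum. Apply Theorem~\ref{advthm} with $m\le4\tau$ and $\ve'=\ve/2$.
\end{proof}

\subsubsection{General functions in the value-oracle model}

\begin{theorem}\label{samplethm}
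For every $L\ge1$, there is an $O\bigl(\sqrt{\tau/L}+\log^2(2\tau)\bigr)$-approximation algorithm for \eqref{rsm} with running time $e^L\poly(n)$.
\end{theorem}

Taking $L=\ln(3n)$ gives the algorithm in Theorem~\ref{intromain}. To prove Theorem~\ref{samplethm}, we look for cuts by sampling. A {\em trial} draws $d:=\lfloor\sg/64\rfloor$ elements independently from the distribution $x/k$. The set $D$ of drawn elements has $g(D)\le\sg/64$, so it defines an inequality \eqref{cuts}. The trial {\em succeeds} if $x$ violates this inequality. We do not attempt to find a witness. We only need $D$ to contain enough elements from the closure of one.

Let $p:=\sg/(64\tau)$, and let $\pi$ be the probability that a binomial random variable with parameters $d$ and $p$ is at least $b$. Since $\sg\ge K$, we have $d\ge\sg/128\ge b$, and hence
\begin{equation}\label{mean}
dp\ge\sg^2/(K\tau).
\end{equation}

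\begin{lemma}\label{trial}
If $x\in\Pc_\sg$ has a witness, then a trial succeeds with probability at least $\pi/2$.
\end{lemma}

\begin{proof}
Let $B$ be a witness, and let $F=\cl_{1/16}(B)$. Each draw lies in $F$ with probability $x(F)/k>p$. So with probability at least $\pi$, at least $b$ draws lie in $F$. Condition on which draws these are, and let $e_1,\dots,e_b$ be the first $b$ of them. They are independent samples from the distribution $\mu$ on $F$ that is proportional to $x$. Let $D'=\{e_1,\dots,e_b\}$. Since $D'\sse F$, we have $g(D')\le g(B)+b/16\le b/8$.

Let $e_{b+1}$ be a further independent sample from $\mu$. By submodularity and symmetry, the quantity $\E\bigl[g(e_{i+1}\mid\{e_1,\dots,e_i\})\bigr]$ is nonincreasing in $i$. Its first $b$ values add up to $\E[g(D')]$, so $\E[g(e_{b+1}\mid D')]\le1/8$. By Markov's inequality, $\E\bigl[\mu(F\sm\cl_{1/2}(D'))\bigr]\le1/4$. Applying Markov's inequality again, we get $\mu(\cl_{1/2}(D'))\ge1/2$ with probability at least $1/2$. In that case,
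\[
x\bigl(\cl_{1/2}(D)\bigr)\ge x\bigl(\cl_{1/2}(D')\bigr)\ge x(F)/2>\sg/32.\qedhere
\]
\end{proof}

\begin{lemma}\label{samplegen}
Suppose that $\pi\ge e^{-L}$ at every scale with $\sg\ge a_\sg$. Then in time $e^L\poly(n)$, we can compute a set $S\in\I$ that satisfies $\val(S)\ge\OPT_{\tau+\Delta}/(256\Gamma)$ with probability at least $0.9$.
\end{lemma}

\begin{proof}
Let $Q=\poly(n)$ bound the number of calls that \RobAlg{} makes to the cut generator. Given $x$, our generator performs $\lceil2e^L\ln(100Q)\rceil$ trials. If one of them succeeds, it returns the violated inequality. Otherwise, it rounds $x$ and returns the resulting set $S$.

By Lemma~\ref{trial} and a union bound, the probability that we ever round a point having a witness is at most $0.01$. We round at most once. If the rounded point has no witness, then by Lemma~\ref{transfer}, with probability at least $1-e^{-K/4}$, every $T\sse S$ of size $\sg$ has $f(T)\ge y\cdot g(T)>yb/16$. Then $S$ is $1$-good, and Theorem~\ref{framework} applies.
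\end{proof}

It remains to bound $\pi$. If $b\le dp$, then $\pi\ge1/2$, because the median of a binomial distribution is at least the floor of its mean~\cite{KB}. If $b>dp$, then since $p\le1/2$,
\begin{equation}\label{binom}
\pi\ge\binom db p^b(1-p)^d\ge\Bigl(\frac{dp}b\Bigr)^be^{-2dp}\ge\Bigl(\frac{dp}b\Bigr)^be^{-2b}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{samplethm}]
Take $\Delta=0$, and set
\[
\sg_0=\sqrt{\tau L},\qquad q_\sg=\min\Bigl\{\frac\sg{\sg_0},\frac{\sg_0}\sg\Bigr\}^{1/2},\qquad a_\sg=\Bigl\lceil K\ln\frac{4e\tau}\sg+Kq_\sg\sqrt{\frac\tau L}\,\Bigr\rceil .
\]
The numbers $q_\sg$ decay geometrically on both sides of $\sg_0$, so $\Gamma=O\bigl(\log^2(2\tau)+\sqrt{\tau/L}\bigr)$. By Lemma~\ref{samplegen}, it suffices to show that $\pi\ge e^{-L}$. Fix a scale with $\sg\ge a_\sg$, and write $q=q_\sg\le1$.

If $\sg\ge\sg_0$, then $a_\sg\ge Kq^2\sqrt{\tau/L}=K\tau/\sg$. So $b\le dp$ by \eqref{mean}, and $\pi\ge1/2\ge e^{-L}$.

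If $\sg<\sg_0$, then $\sg=q^2\sg_0$. This gives $b\le qL/K$ and $dp\ge q^4L/K$, so $dp/b\ge q^3$. Either $b\le dp$ and we are done as before, or \eqref{binom} gives
\[
\ln(1/\pi)\le b\bigl(2+3\ln(1/q)\bigr)\le\frac LK\bigl(2q+3q\ln(1/q)\bigr)\le L.\qedhere
\]
\end{proof}

\subsubsection{A constant factor against a slightly weaker benchmark}

\begin{theorem}\label{bithm}
Let $0\le\Delta\le\tau$ be an integer. In polynomial time, we can compute a set $S\in\I$ that satisfies $\val(S)=\Omega\bigl(\frac{\Delta+1}\tau\bigr)\cdot\OPT_{\tau+\Delta}$ with probability at least $0.9$.
\end{theorem}

\begin{proof}
Take $a_\sg=\lceil4K\tau/\sg\rceil$. This satisfies \eqref{weights}, because $\ln(ez)\le z$ for all $z>0$. All scales exceed $(\Delta+1)/2$, so $\Gamma=O(\tau/(\Delta+1))$. By \eqref{mean} we have $b\le dp$, so $\pi\ge1/2$. Now apply Lemma~\ref{samplegen} with $L=1$.
\end{proof}

Taking $\Delta=\lfloor\ve\tau\rfloor$ proves Theorem~\ref{introconst}(a).

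\subsection{Hardness results}\label{hardness}

We show that the term $\sqrt{\tau/L}$ in Theorem~\ref{samplethm} and the factor in Theorem~\ref{bithm} are best possible up to constants, the latter when $\Delta\ge\sqrt{\tau\log n}$.

\begin{theorem}\label{hardthm}
Let $L\ge1$, let $\Delta\ge0$ be an integer, and suppose that $\sg:=\lceil\sqrt{\tau L}\rceil+2\Delta$ is at most $\tau/7$. Let $n\ge5\tau$, and consider the cardinality constraint $|S|\le k:=\tau+\sg$. For every randomized algorithm making at most $e^L$ value queries, there is a distribution over monotone submodular functions on $n$ elements such that, with probability at least $1-e^{-6L}$, the output $S$ satisfies
\[
\val(S)\le\frac{50\sg}\tau\cdot\OPT_{\tau+\Delta}\qquad\text{and}\qquad\OPT_{\tau+\Delta}>0 .
\]
\end{theorem}

\begin{proof}
The assumptions imply that $\tau\ge49L$ and $\sg\ge7L$. Let $\beta=\lceil24\sg^2/\tau\rceil$, so that $24L\le\beta\le25\sg^2/\tau$. Let $R$ contain each element independently with probability $4\sg/k\le1/2$. Define
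\[
f_0(A)=\min\{|A|,\sg\},\qquad f_R(A)=\min\bigl\{|A\sm R|+\min\{|A\cap R|,\beta\},\ \sg\bigr\}.
\]
Both are matroid rank functions, and $f_R\le f_0$. The input is $f_R$.

Fix the coins of the algorithm, and run it on $f_0$. Its queries and its output $S$ are then independent of $R$. Since $\val$ is monotone, we may assume that $|S|=k$. For each query $A$, fix a subset $A'\sse A$ of size $\min\{|A|,\sg\}$. If $|A'\cap R|\le\beta$, then $f_R(A)\ge f_R(A')=|A'|=f_0(A)$, so the two functions agree on $A$. We have $\E[|A'\cap R|]\le4\sg^2/\tau\le\beta/(2e)$, so by a Chernoff bound, this fails with probability at most $2^{-\beta}$. Hence the algorithm also returns $S$ on input $f_R$, except with probability $e^L2^{-\beta}\le e^{-15L}$.

Next, $\E[|S\cap R|]=4\sg$, so $|S\cap R|\ge\sg$ except with probability $e^{-\sg}\le e^{-7L}$. In that case, the adversary can remove $\tau$ elements so that only elements of $R$ remain, and $\val(S)\le\beta$.

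Finally, $n\ge4k$ gives $\E[|N\sm R|]\ge2k$, so $|N\sm R|\ge k$ except with probability $e^{-k/4}\le e^{-14L}$. Any $k$ elements outside $R$ then show that $\OPT_{\tau+\Delta}\ge\sg-\Delta\ge\sg/2$. The three failure probabilities add up to at most $e^{-6L}$, and $2\beta/\sg\le50\sg/\tau$.
\end{proof}

Taking $\Delta=0$ and $L=O(\log n)$ gives the lower bound in Theorem~\ref{intromain}; if the condition on $\sg$ fails, that bound is only a constant and holds trivially. For $n=5\tau$, it is $\Omega(\sqrt{\tau/\log\tau})$. We may also add any number of elements of zero marginal value, as a second part of a partition matroid with no limit on this part. This increases the rank and does not change $\val$.

\section{Robust maximization with a fixed number of removals}\label{fixed}

When $\tau$ is fixed, we can guess the elements that the Lagrangian adversary removes from an optimal solution. We need two further results from~\cite{CVZ}. Let $\psi_1,\dots,\psi_m$ be nonnegative monotone submodular functions, with multilinear extensions $\Psi_1,\dots,\Psi_m$.
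\begin{enumerate}[label=(T\arabic*),start=4,itemsep=0.25ex]
\item\label{multi} Suppose that we are given $V$, and that some independent set $W$ has $\psi_i(W)\ge V$ for all $i$. Then in time $\poly(n,m,1/\ve)$, with high probability, one can find a point $x$ in the matroid polytope with $\Psi_i(x)\ge(1-\frac1e-\ve)V$ for all $i$.
\item\label{conc} If $\psi_i$ has marginal values in $[0,y]$, and $X$ is obtained from $x$ by swap rounding, then $\Pr[\psi_i(X)\le(1-\ve)\Psi_i(x)]\le\exp\bigl(-\ve^2\Psi_i(x)/(8y)\bigr)$.
\end{enumerate}

\begin{theorem}\label{fixedthm}
Let $0<\ve\le0.1$. In time $n^{O(\tau\ve^{-2}\log(1/\ve))}$, we can compute a set $S\in\I$ that satisfies $\val(S)\ge\bigl(1-\frac1e-O(\ve)\bigr)\OPT$ with probability at least $0.9$.
\end{theorem}

\begin{proof}
We can evaluate $\val$ exactly in time $n^{O(\tau)}$. So we may enumerate guesses, repeat each randomized run a constant number of times, and keep the best set found. Assume that $\OPT>0$. Using \eqref{range}, guess $V$ with $(1-\ve)\OPT\le V\le\OPT$. Choose $\eta=\Theta(\ve^2/\log(1/\ve))$ so that $\eta\le\ve$ and $\ve^2/(16\eta)\ge\ln(6e/\eta)$, and let $y=\eta V/\tau$.

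Let $O$ be an optimal solution, let $W\sse O$ be a minimizer in the definition of $h_y(O)$, and let $H=O\sm W$. By Lemma~\ref{lagr}, $y|H|\le h_y(O)\le\OPT+y\tau$, so $|H|\le3\tau/\eta$. Guess $H$. For every $Z\sse H$ with $|Z|\le\tau$, define a function on the subsets of $N\sm H$ by
\[
\psi_Z(A):=\min_{B\sse A}\Bigl(f\bigl((H\sm Z)\cup B\bigr)+y|A\sm B|\Bigr).
\]
There are at most $(3e/\eta)^\tau$ such functions. As in Lemma~\ref{lagr}, each one is monotone and submodular, has marginal values in $[0,y]$, and can be evaluated in polynomial time.

We claim that $\psi_Z(W)\ge V$. Since $W$ is a minimizer, every $B\sse W$ satisfies $f(W)-f(B)\le y|W\sm B|$. By submodularity, it follows that
\[
f\bigl((H\sm Z)\cup B\bigr)+y|W\sm B|\ge f\bigl((H\sm Z)\cup W\bigr)=f(O\sm Z)\ge V,
\]
which proves the claim.

The set $W$ is independent in the contraction $\M/H$. So \ref{multi} yields $x\in P(\M/H)$ with $\Psi_Z(x)\ge(1-\frac1e-\ve)V\ge V/2$ for all $Z$. Round $x$ to a set $X$. By \ref{conc} and a union bound, we have $\psi_Z(X)\ge(1-\ve)(1-\frac1e-\ve)V$ for all $Z$, except with probability
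\[
(3e/\eta)^\tau\exp\bigl(-\ve^2\tau/(16\eta)\bigr)\le2^{-\tau}\le1/2 .
\]
Let $S=H\cup X$, which is independent in $\M$. If the adversary removes $Z\sse H$ and $Z'\sse X$, then the remaining value is at least $\psi_Z(X)-y|Z'|\ge\psi_Z(X)-\eta V$. This proves the theorem.
\end{proof}

\end{document}
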